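\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\calclayout

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reverse H\"older extrapolation]{An elementary proof of
extrapolation for generalized reverse H\"older weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the extrapolation theorem of Anderson,
Cruz-Uribe and Moen for Orlicz reverse H\"older weights, endpoint
included. The test weight is built by one recursion on level sets, and
its reverse H\"older condition is read off from two numerical
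inequalities. The only tools are H\"older's inequality and the weak
$(1,1)$ bound for the Hardy--Littlewood maximal operator.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

An extrapolation theorem turns a weighted inequality, known at one
exponent for a whole class of weights, into inequalities at other
exponents. The first one, for the Muckenhoupt classes $A_p$, is due to
Rubio de Francia~\cite{RdF}; the book~\cite{CMP} describes the theory
that grew out of it. Auscher and Martell~\cite{AM} found a version for
a bounded interval of exponents, in which the weights must also lie in
a reverse H\"older class $RH_s$.

Replacing the $L^s$ average in the definition of $RH_s$ by an Orlicz
average leads to the classes of Harboure, Salinas and
Viviani~\cite{HSV}. For a Young function $\Phi$, the class $RH_\Phi$
consists of the weights $w$ on $\R^n$ with
\[
 [w]_{RH_\Phi}=\sup_Q\frac{\|w\|_{\Phi,Q}}{\fint_Q w\,dx}<\infty .
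\]
Anderson, Cruz-Uribe and Moen proved the following extrapolation
theorem for these classes~\cite[Theorems~1.2 and~3.5]{ACM}. The
notation is explained in Section~\ref{section:prelim}.

\begin{theorem}\label{thm:main}
Let $0<p_0<q_0<\infty$, let $s=(q_0/p_0)'$, and let $\Psi_0\in B_s$ be
a Young function. Assume that for every $v\in RH_{\Psi_0}$,
\begin{equation}\label{eqn:hyp}
 \|f\|_{L^{p_0}(v)}\lesssim\|g\|_{L^{p_0}(v)},\qquad (f,g)\in\F .
\end{equation}
Then
\begin{equation}\label{eqn:concl}
 \|f\|_{L^{p}(w)}\lesssim\|g\|_{L^{p}(w)},\qquad (f,g)\in\F ,
\end{equation}
in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $p_0<p<q_0$ and $w\in RH_\Psi$, where $\Psi(t)=\Psi_0(t^{1/r})$
and $r=s/(q_0/p)'$;
\item $p=q_0$ and $w\in RH_\infty$.
\end{enumerate}
\end{theorem}

The statement in~\cite{ACM} also allows $p_0=q_0$, with
\eqref{eqn:hyp} assumed for $v\in RH_\infty$. Then only (b) can occur,
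and the conclusion is the hypothesis itself.

The only earlier proof of Theorem~\ref{thm:main} that we know of is
the original one. It begins by duality and introduces two auxiliary
Young functions that depend on $p$. For the first, a reverse H\"older
inequality for $w^{p_0/p}$ is obtained from the inclusion
$RH_\Psi\subset A_\infty$ and the theorem that $u^\sigma\in A_\infty$
implies $u\in RH_\sigma$. For the second, P\'erez's theorem on Orlicz
maximal operators~\cite{Perez} is used to sum a Rubio de Francia
series. The two estimates are joined by the generalized H\"older
inequality in Orlicz spaces. Case (b) is treated separately, using the
stability of $RH_\infty$ under powers.

Our purpose is to give a proof that needs none of these results. It
rests on two observations.

First, the $B_s$ condition is exactly what is needed to construct an
integrable majorant $H$ of $f^pw$ directly, one level set at a time
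from the top down. A single summation of the weak $(1,1)$ inequality
then does the work of both P\'erez's theorem and the Rubio de Francia
series.

Second, the test weight $v=w^{p_0/p}H^{1-p_0/p}$ is a weighted
geometric mean of $w^{1/r}$ and $H^{1/s}$, so it is at most the larger
of the two. This takes the place of the generalized H\"older
inequality, and it allows the same construction of $H$ for every $p$.
The matching lower bound for the averages of $v$ comes from a
truncation, with no appeal to $A_\infty$. The argument treats (a) and
(b) together and gives an explicit constant that is uniform in $p$.

Several ingredients have precedents. Estimating against a majorant of
comparable norm is Rubio de Francia's idea, and our recursion is a
level set counterpart of his algorithm. Summing a weak type estimate
against the $B_s$ condition is the mechanism behind P\'erez's theorem.
The product form of $v$ is taken from~\cite{ACM}, and the truncation is
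the classical Paley--Zygmund argument. Building the test weight from
$f$ itself and then absorbing is familiar from simplified proofs of
$A_p$ extrapolation; see Duoandikoetxea~\cite{Duo} and Carro, Soria and
Torres~\cite{CST}. The latter paper also dispenses with the Rubio de
Francia series, but by other means: it uses Coifman--Rochberg weights
and the self-improvement of the $A_p$ condition.

Section~\ref{section:prelim} contains definitions and conventions. The
whole proof of Theorem~\ref{thm:main} is in
Section~\ref{section:proof}. In Section~\ref{section:appl} we show that
the same construction also yields the unweighted extrapolation theorem
of~\cite{ACM}.

All cubes have sides parallel to the axes, $\fint_Q$ denotes the
average over $Q$, and $s'=s/(s-1)$.

\section{Orlicz norms, weights and extrapolation pairs}
\label{section:prelim}

\subsection*{Young functions}
A function $\Phi:[0,\infty)\to[0,\infty)$ is a Young function if it is
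continuous, increasing and convex, $\Phi(0)=0$, and
$\Phi(t)/t\to\infty$ as $t\to\infty$. It belongs to $B_s$,
$1<s<\infty$, if $\int_1^\infty\Phi(t)t^{-s-1}\,dt<\infty$. For
$u\geq0$ put
\[
 \|u\|_{\Phi,Q}=\inf\Big\{\mu>0:\fint_Q\Phi(u/\mu)\,dx\leq1\Big\}.
\]
By monotone convergence, $\fint_Q\Phi(u/\mu)\,dx\leq1$ for every
positive $\mu\geq\|u\|_{\Phi,Q}$. By convexity, if $A\geq1$ then
\begin{equation}\label{eqn:modular}
 \fint_Q\Phi(u/\mu)\,dx\leq A
 \quad\Longrightarrow\quad \|u\|_{\Phi,Q}\leq A\mu .
\end{equation}

\subsection*{Weights and the maximal operator}
A weight is a non-negative, locally integrable function. Membership in
$RH_\Phi$ includes the requirement that its averages be positive, so
that the defining quotient makes sense. The class $RH_\infty$ is
defined with $\esssup_Qw$ in place of $\|w\|_{\Phi,Q}$. In other words,
$RH_\infty=RH_{\Psi_\infty}$, where
\[
 \Psi_\infty(t)=0\quad(0\leq t\leq1),\qquad
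 \Psi_\infty(t)=\infty\quad(t>1).
\]

Let $MG(x)=\sup_{Q\ni x}\fint_Q|G|\,dy$. The one fact we need about $M$
is the Hardy--Littlewood inequality
\begin{equation}\label{eqn:weak}
 |\{MG>t\}|\leq\frac{3^n}{t}\int_{\R^n}|G|\,dx,\qquad t>0 .
\end{equation}
See \cite[Theorem~2.1.6]{Grafakos}; the covering argument given there
for balls is the same for cubes.

\subsection*{Extrapolation pairs}
We use the customary conventions (cf.~\cite{ACM,CMP}). The family $\F$
consists of pairs of non-negative measurable functions. An inequality
such as \eqref{eqn:hyp} or \eqref{eqn:concl} is asserted for the pairs
whose left-hand side is finite, with a constant that depends on the
weight only through a bound for its characteristic. We write the
constant in \eqref{eqn:hyp} as $C_0([v]_{RH_{\Psi_0}})$, where $C_0$ is
non-decreasing.

\section{Extrapolation by level sets}
\label{section:proof}

\subsection*{Construction of a majorant}
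The function $\varphi$ in the following lemma is not assumed to be
convex.

\begin{lemma}\label{lemma:majorant}
Let $\varphi:[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded,
with $S=\sum_{m\geq0}2^{-m}\varphi(2^m)<\infty$, and put $K=3^{n+1}S$.
Given a bounded $h\geq0$ with $0<\int h\,dx<\infty$, there is a
function $H\geq h$ such that:
\begin{enumerate}[\upshape(i)]
\item $\int H\,dx\leq4\int h\,dx$;
\item for each cube $Q$ there is $\lambda>0$ with
\[
 H\geq\lambda/2\ \text{ on }Q,\qquad
 \fint_Q\varphi(H/\lambda)\,dx\leq K .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_k=\{2^{k-1}<h\leq2^k\}$ for $k\in\Z$, and fix $N$ with
$h\leq2^N$. Starting from $\Omega_k=\varnothing$ for $k>N$, define by
downward recursion
\begin{equation}\label{eqn:recursion}
 G_k=\sum_{j>k}\varphi(2^{j-k})\chi_{\Omega_j},\qquad
 \Omega_k=E_k\cup\{MG_k>2\cdot3^nS\}.
\end{equation}
Put $H=\sup_k2^k\chi_{\Omega_k}$. Since $E_k\subset\Omega_k$, we have
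$H\geq h$.

By \eqref{eqn:weak}, the numbers $a_k=2^k|\Omega_k|$ satisfy
\[
 a_k\leq2^k|E_k|+\frac1{2S}\sum_{j>k}\frac{\varphi(2^{j-k})}{2^{j-k}}\,a_j .
\]
In particular they are all finite. Summing over $\ell\leq k\leq N$ gives
\[
 \sum_{k=\ell}^Na_k\leq2\int h\,dx+\frac12\sum_{j=\ell}^Na_j .
\]
Absorb the last term and let $\ell\to-\infty$ to get
$\int H\,dx\leq\sum_ka_k\leq4\int h\,dx$. This is (i).

Now fix $Q$. Some $\Omega_j$ has positive measure, so
$\inf_QM\chi_{\Omega_j}>0$. Since $\varphi$ is unbounded,
\eqref{eqn:recursion} shows that $Q\subset\Omega_k$ for all
sufficiently negative $k$. Take the largest $k$ with
$Q\subset\Omega_{k-1}$ and let $\lambda=2^k$. Then $H\geq\lambda/2$ on
$Q$. Moreover, $Q$ contains a point outside $\Omega_k$, so
$\fint_QG_k\,dx\leq2\cdot3^nS$. If $H(x)>\lambda$, then $H(x)=2^j$ for
some $j>k$ with $x\in\Omega_j$. Hence
$\varphi(H/\lambda)\leq\varphi(1)+G_k\leq S+G_k$, and (ii) follows.
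\end{proof}

\subsection*{The extrapolation argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (b) put $\Psi=\Psi_\infty$, so that $D=[w]_{RH_\Psi}$ is finite
in both cases. Let $\alpha=p_0/p\in(0,1)$ and
$\varphi(t)=\Psi_0(t^{1/s})$. Lemma~\ref{lemma:majorant} applies to
$\varphi$, because
\[
 S\leq2\int_1^\infty\frac{\varphi(t)}{t^2}\,dt
 =2s\int_1^\infty\frac{\Psi_0(t)}{t^{s+1}}\,dt<\infty .
\]
Choose $L\geq1$ such that $\Psi_0(t)\geq2Dt$ for $t>L$. Then for all
$a,b\geq0$,
\begin{align}
 \Psi_0(a^\alpha b^{1-\alpha})&\leq\Psi(a)+\varphi(b),\label{eqn:upper}\\
 a&\leq La^\alpha+\frac{\Psi(a)}{2D}.\label{eqn:lower}
\end{align}
Indeed, in case (a) we have $r=s(1-p/q_0)$, so
$\alpha r+(1-\alpha)s=1$. Therefore
$a^\alpha b^{1-\alpha}\leq\max(a^{1/r},b^{1/s})$, which gives
\eqref{eqn:upper}. In case (b) we may assume $a\leq1$, and then
$a^\alpha b^{1-\alpha}\leq b^{1-\alpha}=b^{1/s}$. In
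\eqref{eqn:lower}, the first term suffices if $a\leq L$, and the second
suffices if $a>L$, since $\Psi\geq\Psi_0$ on $(1,\infty)$.

Fix $(f,g)\in\F$ with $0<\|f\|_{L^p(w)}<\infty$, and fix $T>0$. Let $H$
be the majorant of $h=\min(f^pw,T)$ given by the lemma, and put
\[
 v=w^\alpha H^{1-\alpha}.
\]
This is a weight, as $v\leq w+H$. We claim that
\begin{equation}\label{eqn:v}
 [v]_{RH_{\Psi_0}}\leq R:=4DL(1+K).
\end{equation}
Given a cube $Q$, take $\lambda$ from (ii), and let
$\mu=D\fint_Qw\,dx$ and $\tau=\mu^\alpha\lambda^{1-\alpha}$. The
function $u=w/\mu$ satisfies
\[
 \fint_Qu\,dx=\frac1D,\qquad\fint_Q\Psi(u)\,dx\leq1,\qquad
 \frac v\tau=u^\alpha\Big(\frac H\lambda\Big)^{1-\alpha}.
\]
Averaging \eqref{eqn:upper} with $a=u$ and $b=H/\lambda$ gives
$\fint_Q\Psi_0(v/\tau)\,dx\leq1+K$. By \eqref{eqn:modular},
\[
 \|v\|_{\Psi_0,Q}\leq(1+K)\tau .
\]
Averaging \eqref{eqn:lower} with $a=u$ gives
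$\fint_Qu^\alpha\,dx\geq1/(2DL)$. Since $H/\lambda\geq1/2$ on $Q$,
\[
 \fint_Qv\,dx\geq\frac\tau2\fint_Qu^\alpha\,dx\geq\frac{\tau}{4DL}.
\]
These two estimates prove \eqref{eqn:v}.

By H\"older's inequality and (i), every measurable $F\geq0$ satisfies
\[
 \int F^{p_0}v\,dx=\int(F^pw)^\alpha H^{1-\alpha}\,dx
 \leq\|F\|_{L^p(w)}^{p_0}\Big(4\int h\,dx\Big)^{1-\alpha}.
\]
In particular $\|f\|_{L^{p_0}(v)}<\infty$, so \eqref{eqn:hyp} applies.
Since $h\leq(f^pw)^\alpha H^{1-\alpha}=f^{p_0}v$,
\[
 \int h\,dx\leq C_0(R)^{p_0}\int g^{p_0}v\,dx
 \leq C_0(R)^{p_0}\|g\|_{L^p(w)}^{p_0}\Big(4\int h\,dx\Big)^{1-\alpha}.
\]
Divide by $(\int h\,dx)^{1-\alpha}$ and let $T\to\infty$. As $R$ does
not depend on $T$, $f$ or $g$, we conclude that
\begin{equation}\label{eqn:final}
 \|f\|_{L^p(w)}\leq4^{\frac1{p_0}-\frac1p}\,C_0(R)\,\|g\|_{L^p(w)} ,
\end{equation}
which is \eqref{eqn:concl}.
\end{proof}

\begin{remark}
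The number $R$ is controlled by $n$, $s$, $\Psi_0$ and a bound for
$[w]_{RH_\Psi}$. Thus, for a given such bound, \eqref{eqn:final} is
uniform over $p_0<p\leq q_0$.
\end{remark}

\begin{remark}
For $\varphi(t)=\Psi_0(t^{1/s})$, the statement of
Lemma~\ref{lemma:majorant} is, up to constants, implicit in the proof
of~\cite[Theorem~3.4]{ACM}: apply the Rubio de Francia series of the
Orlicz maximal operator $M_{\Psi_0}$ to $h^{1/s}$ and take the $s$-th
power. What is added here is the direct construction
\eqref{eqn:recursion}, and the observation that this one unweighted
majorant suffices for every admissible $p$ and $w$.
\end{remark}

\section{An application}
\label{section:appl}

\subsection*{Unweighted inequalities}
The companion result \cite[Theorem~3.4]{ACM} has an unweighted
conclusion but reaches below $p_0$. It too follows from
Lemma~\ref{lemma:majorant}. Nothing in this section is needed for
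Theorem~\ref{thm:main}.

We first note that the lemma remains true for unbounded, finite-valued
$h$. Let $\Omega_k^N$ be the sets constructed from
$h\chi_{\{h\leq2^N\}}$. By downward induction on $k$, they increase
with $N$. By monotone convergence, the sets
$\Omega_k=\bigcup_N\Omega_k^N$ satisfy \eqref{eqn:recursion} for all
$k\in\Z$, and $\sum_k2^k|\Omega_k|\leq4\int h\,dx$. This gives (i). It
also shows that $H<\infty$ almost everywhere and that a fixed cube is
not contained in $\Omega_k$ for large $k$, so the proof of (ii) is
unchanged.

\begin{theorem}\label{thm:unweighted}
Assume the hypotheses of Theorem~\ref{thm:main}, or else that $p_0=q_0$
and \eqref{eqn:hyp} holds for all $v\in RH_\infty$. Then for
$0<p\leq q_0$,
\[
 \|f\|_{L^p}\lesssim\|g\|_{L^p},\qquad(f,g)\in\F .
\]
\end{theorem}

\begin{proof}
For $p\geq p_0$, use the constant weight in \eqref{eqn:hyp} or
\eqref{eqn:concl}. Let $p<p_0$, so that $\alpha=p_0/p>1$. As
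in~\cite{ACM}, we test with a negative power of a majorant. By
\eqref{eqn:modular},
$[v]_{RH_{\Psi_0}}\leq\max(1,\Psi_0(1))[v]_{RH_\infty}$, so under
either assumption \eqref{eqn:hyp} holds for $v\in RH_\infty$.

We may suppose that $\|g\|_{L^p}<\|f\|_{L^p}<\infty$. Apply the lemma
with $\varphi(t)=t^{1/2}$ and $h=f^p+g^p$, and put $v=H^{1-\alpha}$.
Given $Q$, (ii) and Chebyshev's inequality show that $H\geq\lambda/2$
on $Q$ and $H\leq4K^2\lambda$ on at least half of $Q$. Hence
$[v]_{RH_\infty}\leq2(8K^2)^{\alpha-1}$. Since $H\geq h$, we have
$f^{p_0}v\leq f^p$ and $g^{p_0}v\leq g^p$. So \eqref{eqn:hyp} applies,
and together with H\"older's inequality and (i) it gives
\[
 \int f^p\,dx
 \leq\Big(\int f^{p_0}v\,dx\Big)^{\frac1\alpha}
     \Big(\int H\,dx\Big)^{1-\frac1\alpha}
 \lesssim\Big(\int g^p\,dx\Big)^{\frac1\alpha}
     \Big(\int f^p\,dx\Big)^{1-\frac1\alpha}.
\]
Dividing by the last factor finishes the proof.
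\end{proof}

\end{document}
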